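# A short proof that nuB = FP/poly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curzi and Das proved that their non-wellfounded proof system nuB defines exactly the functions in FP/poly. We give a direct proof. For the upper bound, we evaluate a proof naively and count the calls. For the lower bound, we evaluate a circuit by a few for-loops. The only outside result used is the textbook simulation of Turing machines by circuits.

## 1. Introduction

**Previous work.** Curzi and Das [CD23] introduced nuB and proved that it characterises FP/poly, through the chain

$$\mathrm{FP/poly}\subseteq \mathsf B(\mathbb R_{1;0})\subseteq \mathsf{CB}(\mathbb R_{1;0})\subseteq \mathsf{nuB}\subseteq \mathsf{CB}(\mathbb R_{1;1})\subseteq \mathsf B^{\subset}(\mathbb R_{1;1})\subseteq \mathrm{FP}(\mathbb R)\subseteq \mathrm{FP/poly}.$$

Here $\mathsf B$ is the Bellantoni–Cook algebra [BC92], $\mathsf{CB}$ is the regular fragment of nuB, $\mathsf B^\subset$ is an algebra with recursion on permutations of prefixes, and $\mathbb R$ is a class of oracles.

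Their lower bound uses the Bellantoni–Cook simulation of polynomial time. Most of the work is in the upper bound, which requires:

- cycle normal forms and their translation into $\mathsf B^\subset$;
- closure of $\mathsf B^\subset$ under simultaneous recursion;
- a bounding lemma for functions with oracles;
- an algorithm that tabulates recursive calls.

This machinery comes from their theorem $\mathsf{CB}=\mathrm{FP}$, whose full version [CD26] follows the same route. Acclavio, Curzi and Guerrieri [ACG24] characterise FP/poly by bounding cut elimination, but for a different, linear-logic system. I know of no other proof for nuB.

**What is new.** We prove the same theorem, for the same system, without any of the intermediate classes or the four items above.

For the upper bound we assign a rank to each subproof. In an evaluation, the calls of top rank form a single path of linear length. Induction on rank then gives a polynomial bound on the number of calls (Lemma 4). The proof being evaluated is never transformed, and no recursive calls are memoised.

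For the lower bound we show that nuB has for-loops whose length is any polynomially bounded function of the input lengths (Lemma 7). Such loops evaluate circuits directly, so the Bellantoni–Cook theorem is not needed.

**Credit.** Lemmas 2 and 6, the observation (C) on cycles, and the cyclic proof used in Lemma 7 are essentially from [CD23, CD26]. So is the use of safety to simplify the progress condition. Lemma 3 is an operational form of the size discipline of [BC92], and it replaces the Curzi–Das lemma that removes safe arguments from proofs of $\Box N$. Counting calls by rank is a familiar method in implicit complexity; see, for example, [BMM11]. Everything we need from these sources is proved below.

## 2. The system and the theorem

Let $|x|$ be the binary length of $x\in\mathbb N$, with $|0|=0$, and let $|\vec x|$ be the tuple of lengths. A function $f$ is in **FP/poly** if $f(\vec x)=f'(\alpha_{|\vec x|},\vec x)$ for a polynomial-time function $f'$ and advice strings $\alpha_{\vec n}$ of length polynomial in $\vec n$.

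We recall the definitions of [CD23]. There are two types, $\Box N$ (*normal*) and $N$ (*safe*). A sequent $\Gamma\Rightarrow A$ lists its normal antecedents first. A *coderivation* is a possibly infinite tree built from the rules below.

A coderivation $D$ denotes a partial function $D(\vec x;\vec y)$, with one normal argument for each $\Box N$ in $\Gamma$ and one safe argument for each $N$. Its values are those derivable from the equations in the table. There $D_0,D_1,D_2$ are the coderivations of the premises, and $i\in\{0,1\}$.

| Rule | Premises | Conclusion | Equation |
|---|---|---|---|
| $\mathsf{id}$ | none | $N\Rightarrow N$ | $D(;y)=y$ |
| $i$ | none | $\Rightarrow N$ | $D(;)=i$ |
| $\mathsf s_i$ | $\Gamma\Rightarrow A$ | $\Gamma\Rightarrow A$ | $D(\vec x;\vec y)=2D_0(\vec x;\vec y)+i$ |
| $\mathsf w_N$ | $\Gamma\Rightarrow A$ | $\Gamma,N\Rightarrow A$ | $D(\vec x;\vec y,z)=D_0(\vec x;\vec y)$ |
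| $\mathsf w_\Box$ | $\Gamma\Rightarrow A$ | $\Box N,\Gamma\Rightarrow A$ | $D(z,\vec x;\vec y)=D_0(\vec x;\vec y)$ |
| $\Box_l$ | $\Gamma,N\Rightarrow A$ | $\Box N,\Gamma\Rightarrow A$ | $D(z,\vec x;\vec y)=D_0(\vec x;\vec y,z)$ |
| $\Box_r$ | $\Gamma\Rightarrow N$, with $\Gamma$ all normal | $\Gamma\Rightarrow\Box N$ | $D(\vec x;)=D_0(\vec x;)$ |
| $\mathsf{cut}_N$ | $\Gamma\Rightarrow N$ and $\Gamma,N\Rightarrow A$ | $\Gamma\Rightarrow A$ | $D(\vec x;\vec y)=D_1(\vec x;\vec y,D_0(\vec x;\vec y))$ |
| $\mathsf{cut}_\Box$ | $\Gamma\Rightarrow\Box N$ and $\Box N,\Gamma\Rightarrow A$ | $\Gamma\Rightarrow A$ | $D(\vec x;\vec y)=D_1(D_0(\vec x;\vec y),\vec x;\vec y)$ |
| $\mathsf{cond}_N$ | $\Gamma\Rightarrow N$, then twice $\Gamma,N\Rightarrow N$ | $\Gamma,N\Rightarrow N$ | $D(\vec x;\vec y,0)=D_0(\vec x;\vec y)$ and $D(\vec x;\vec y,2z+i)=D_{i+1}(\vec x;\vec y,z)$ |
| $\mathsf{cond}_\Box$ | $\Gamma\Rightarrow N$, then twice $\Box N,\Gamma\Rightarrow N$ | $\Box N,\Gamma\Rightarrow N$ | $D(0,\vec x;\vec y)=D_0(\vec x;\vec y)$ and $D(2z+i,\vec x;\vec y)=D_{i+1}(z,\vec x;\vec y)$ |

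In the last two rows, $2z+i>0$. There is also an exchange rule, which swaps two adjacent arguments of the same type. Finally, the rules $|\mathsf{cond}|_N$ and $|\mathsf{cond}|_\Box$ are the conditionals with their last two premises merged into one, so that $D_1$ is used for both values of $i$. We call $\mathsf{cond}_\Box$ and $|\mathsf{cond}|_\Box$ the *normal conditionals*.

A *thread* follows one antecedent formula up a branch, in the way that the corresponding argument is passed on or halved by the equations. Call a coderivation **active** if one of
$$\mathsf{id},\quad \mathsf s_0,\quad \mathsf s_1,\quad \mathsf{cond}_N,\quad \mathsf{cond}_\Box$$
occurs anywhere in it, and **passive** otherwise.

A coderivation belongs to **nuB** if it satisfies four conditions.

- **Finiteness.** It has only finitely many distinct active sub-coderivations.
- **Progress.** Every infinite branch has a thread that is eventually always $\Box N$ and is infinitely often the argument tested by a normal conditional.
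- **Safety.** Every branch crosses only finitely many $\mathsf{cut}_\Box$ steps.
- **Left-leaning.** Every branch goes to the right premise of a $\mathsf{cut}_N$ only finitely often.

**Theorem (Curzi–Das).** nuB = FP/poly. That is:

1. For every $D\in\mathsf{nuB}$, the function $(\vec x,\vec y)\mapsto D(\vec x;\vec y)$ is total and belongs to FP/poly.
2. For every $f\in\mathrm{FP/poly}$, there is $D\in\mathsf{nuB}$ with $D(\vec x;)=f(\vec x)$ for all $\vec x$.

## 3. The upper bound

Fix $D\in\mathsf{nuB}$. A *call* is a sub-coderivation of $D$ together with numerical arguments. We evaluate a call by its equation. An axiom makes no subcall. A cut makes two, first to its left premise and then to its right premise. Every other rule makes exactly one.

The *weight* of a call is $\sum_j(|x_j|+1)$, summed over its **normal** arguments only. The rules give:

> **(W)** A subcall weighs no more than its parent, unless it is the right subcall of a $\mathsf{cut}_\Box$. The subcall of a normal conditional weighs strictly less than its parent.

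**Lemma 1.** Every call terminates.

*Proof.* A non-terminating call has a non-terminating subcall. Repeating this gives an infinite sequence of calls along a branch. By safety and (W), their weights are eventually non-increasing. By progress and (W), they decrease infinitely often. This is impossible. ∎

Evaluation therefore gives total functions satisfying all the equations, and each evaluation is an equational derivation. So it computes exactly the semantics of Section 2.

**Lemma 2.** A passive sub-coderivation takes values in $\{0,1\}$, and its value depends only on the lengths of its arguments.

*Proof.* Use induction on the evaluation. The only axioms available are $0$ and $1$, and every other available rule returns the value of its last subcall. This proves the first claim.

For the second, compare two calls to the same passive coderivation with equal argument lengths. The available conditionals only test for zero and halve. So the first subcalls go to the same premise, again with equal argument lengths, and by induction they return the same value. At a cut, the second subcalls then also have equal argument lengths, and induction applies again. ∎

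From now on we treat passive calls as table lookups. The *tree* of a call $c$ is its tree of subcalls, with every passive call made a leaf. Let $t(c)$ be its number of nodes.

**Lemma 3.** Let $c$ be a call and let $M\ge 0$.

(a) If all arguments of $c$ have length at most $M$, then all arguments and values in its tree have length at most $M+t(c)$.

(b) If $c$ has succedent $\Box N$ and its *normal* arguments have length at most $M$, then its value has length at most $M+t(c)$.

*Proof.* (a) Arguments of subcalls arise from earlier numbers by copying or halving. The value of a call is a bit, an earlier number, or an earlier number with one bit appended. So the greatest length seen so far grows by at most one per call.

(b) Use induction on $t(c)$. A passive call returns a bit. If the rule is $\Box_r$, there are no safe arguments, and (a) applies.

If the rule is $\mathsf{cut}_\Box$, both subcalls $c_0,c_1$ have succedent $\Box N$. By induction, the normal arguments of $c_1$ have length at most $M+t(c_0)$. By induction again, its value has length at most $M+t(c_0)+t(c_1)$.

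The other rules that allow succedent $\Box N$ are $\mathsf s_i$, weakening, exchange, $\Box_l$ and $\mathsf{cut}_N$. In each case the last subcall has succedent $\Box N$ and no new normal argument, and at most one bit is appended to its value. Apply the induction hypothesis to that subcall. ∎

We now bound $t(c)$. A *cycle* is a nonempty path in $D$ from a sub-coderivation to another copy of the same sub-coderivation. Repeating a cycle forever gives an infinite branch. The three branch conditions therefore imply:

> **(C)** A cycle crosses a normal conditional, crosses no $\mathsf{cut}_\Box$, and never goes right at a $\mathsf{cut}_N$.

The **rank** of a sub-coderivation $E$, or of a call to $E$, is the number of distinct active sub-coderivations of $E$, counting $E$ itself if it is active. Rank is finite, is zero exactly for passive $E$, and never increases on passing to a premise.

If an active $E$ has a premise of the same rank, the two have the same active sub-coderivations. Then $E$ occurs in that premise, so the step to the premise lies on a cycle. By (C):

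> **(R)** At an active cut, the rank drops at the right premise. If the cut is a $\mathsf{cut}_\Box$, it drops at both premises.

**Lemma 4.** Define polynomials by $T_0(n)=1$ and
$$T_r(n)=r(n+1)\Bigl(1+2\,T_{r-1}\bigl(2n+1+T_{r-1}(n)\bigr)\Bigr).$$
Every call $c$ of rank at most $r$ and weight at most $n$ satisfies $t(c)\le T_r(n)$.

*Proof.* Use induction on $r$. A call of rank $0$ is a leaf. Since $T_r\ge T_{r-1}$, we may assume that $c$ has rank exactly $r\ge1$.

Only cuts make two subcalls. So by (R), the calls of rank $r$ in the tree of $c$ form a single path starting at $c$. By (R) and (W), weights do not increase along this path. By (C) and (W), two calls on it to the same coderivation have different weights. There are at most $r$ possible coderivations and $n+1$ possible weights, so the path has at most $r(n+1)$ calls.

Each call on the path has at most two subcalls off the path, and these have rank less than $r$. They have weight at most $n$, except possibly for the right subcall of a $\mathsf{cut}_\Box$.

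In that exceptional case, the left subcall has rank less than $r$, weight at most $n$, and succedent $\Box N$. By induction and Lemma 3(b), its value has length at most $n+T_{r-1}(n)$. So the right subcall has weight at most $n'=2n+1+T_{r-1}(n)$.

By induction, each subtree hanging off the path has at most $T_{r-1}(n')$ nodes. Hence $t(c)\le r(n+1)(1+2T_{r-1}(n'))=T_r(n)$. ∎

**Proof of Theorem, part 1.** Let $k$ be the rank of $D$. Let $S$ consist of $D$ and the premises of its active sub-coderivations. Then $S$ has at most $3k+1$ members, and the tree of a call to $D$ calls only members of $S$.

Suppose the inputs, normal and safe, have lengths $n_1,\dots,n_m$, and put $n=\sum_j(n_j+1)$. By Lemmas 4 and 3(a), the tree has at most $T_k(n)$ calls, and all its numbers have length at most $L=n+T_k(n)$.

As advice, list the values of each passive $E\in S$ on all tuples of argument lengths at most $L$. By Lemma 2 this is well defined, and it takes $(L+1)^a$ bits if $E$ has $a$ arguments. So the advice has polynomial length and depends only on $n_1,\dots,n_m$.

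A machine that stores the last rule and the names of the premises of each active member of $S$ can now carry out the evaluation, looking up passive calls in the advice. It makes polynomially many calls, each on a bounded number of arguments of polynomial length. A clock keeps its running time polynomial on incorrect advice too. ∎

## 4. The lower bound

Call a function *definable* if it is denoted by a coderivation in nuB with succedent $N$.

Applying a rule to members of nuB gives a member of nuB. Indeed, this adds at most one sub-coderivation, and the three branch conditions depend only on tails of branches. In particular, weakening and exchange let us add dummy arguments and permute arguments of the same type.

Let $\mathrm{if}(;b,y,z)$ be $y$ when $b$ is even and $z$ when $b$ is odd.

**Lemma 5 (terms).** The constants $0,1$ and the functions $2y$, $2y+1$, $\lfloor y/2\rfloor$ and $\mathrm{if}$, with safe arguments, are definable. So is every term built from variables and definable functions in which no safe variable occurs inside a normal argument position.

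*Proof.* The constants are axioms. Safe and normal variables are given by $\mathsf{id}$ and $\Box_l(\mathsf{id})$. The four functions are given by $\mathsf s_0(\mathsf{id})$, $\mathsf s_1(\mathsf{id})$, $|\mathsf{cond}|_N(0,\mathsf{id})$, and $\mathsf{cond}_N$ applied to the projections onto $y,y,z$.

For a compound term, use induction and substitute its arguments one at a time. For a safe position use $\mathsf{cut}_N$. For a normal position, define the argument from the normal variables alone, apply $\Box_r$, weaken, and use $\mathsf{cut}_\Box$. ∎

**Lemma 6 (tables).** For every $\rho:\mathbb N^m\to\{0,1\}$, the function $\rho(|\vec x|)$ of normal arguments $\vec x$ is definable using only the rules $0$, $1$ and $|\mathsf{cond}|_\Box$.

*Proof.* Use induction on $m$. For $m=0$ take an axiom. Otherwise let $E_j$ be the coderivation for $\rho(j,\cdot)$, and put
$$G_j=|\mathsf{cond}|_\Box(E_j,G_{j+1})\qquad(j\ge0).$$
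Then $G_j(u,\vec v;)=\rho(j+|u|,|\vec v|)$, so $G_0$ denotes the required function. It is passive and cut-free, so only progress needs checking. An infinite branch either enters some $E_j$, where induction applies, or runs through all the $G_j$, where the first argument gives a progressing thread. ∎

Write $\langle j\rangle=2^j-1$ for the number whose binary expansion is $j$ ones.

**Lemma 7 (for-loops).** Let $h(u,\vec x;z)$ be definable, and let $\ell:\mathbb N^m\to\mathbb N$ be any polynomially bounded function. Put
$$z_0=y,\qquad z_{j+1}=h(\langle j\rangle,\vec x;z_j).$$
Then $(\vec x;y)\mapsto z_{\ell(|\vec x|)}$ is definable.

*Proof.* *Iteration.* Take $P,H\in\mathsf{nuB}$ with $P(\vec x;y)=y$ and $H(u,\vec x;y,z)=h(u,\vec x;z)$. Form the cyclic coderivation
$$F=|\mathsf{cond}|_\Box\bigl(P,\ \mathsf{cut}_N(F,H)\bigr).$$
It has at most two sub-coderivations besides those of $P$ and $H$. The only infinite branch that enters neither $P$ nor $H$ goes round the displayed cycle forever. That branch meets no $\mathsf{cut}_\Box$, always goes left at $\mathsf{cut}_N$, and has the first argument as a progressing thread. So $F\in\mathsf{nuB}$.

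Write $h^*$ for the function denoted by $F$. It satisfies
$$h^*(0,\vec x;y)=y,\qquad h^*(u,\vec x;y)=h\bigl(\lfloor u/2\rfloor,\vec x;\,h^*(\lfloor u/2\rfloor,\vec x;y)\bigr)\quad(u>0).$$
In particular $h^*(\langle j\rangle,\vec x;y)=z_j$.

*A clock.* Applying this construction to $z\mapsto 2z+1$ gives a function with $\mathrm{add}(u;\langle i\rangle)=\langle |u|+i\rangle$. Applying it to $(u,v;z)\mapsto\mathrm{add}(v;z)$, and then setting $v=u$ and $y=0$, gives $\mathrm{sq}(u;)=\langle |u|^2\rangle$.

Use $\mathrm{add}$ to form $\langle 2+\sum_i|x_i|\rangle$, and apply $\mathrm{sq}$ a sufficiently large fixed number of times. This defines a function $C(\vec x;)$ whose value is always some $\langle J\rangle$ with $J\ge\ell(|\vec x|)$.

*Stopping.* By Lemmas 5 and 6, the function
$$g(u,\vec x;z)=\begin{cases}h(u,\vec x;z)&\text{if }|u|<\ell(|\vec x|),\\ z&\text{otherwise}\end{cases}$$
is definable. The required function is $g^*(C(\vec x;),\vec x;y)$. ∎

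Write $y[p]=\lfloor y/2^p\rfloor\bmod 2$ for bit $p$ of $y$. For every polynomially bounded $a$, the function
$$(u,\vec x;y)\ \mapsto\ y\bigl[a(|u|,|\vec x|)\bigr]\tag{1}$$
is definable: halve $y$ exactly $a(|u|,|\vec x|)$ times by Lemma 7, and then apply $\mathrm{if}(;\cdot,0,1)$.

**Proof of Theorem, part 2.** Let $f(x_1,\dots,x_m)$ be in FP/poly. We use the standard simulation of polynomial-time machines by circuits, with the advice hard-wired [AB09, Chapter 6]. For each tuple of lengths $\vec n$, it gives a circuit of binary NAND gates, of size polynomial in $\vec n$, with the following behaviour. Its inputs are the constant $1$ and the bits of $\vec x$, where $|\vec x|=\vec n$. Its outputs are the bits of $f(\vec x)$, most significant first, possibly with leading zeros.

Let the circuit have $s(\vec n)$ gates, in topological order, and $q(\vec n)$ outputs, both indexed from $0$. Put $d=\sum_i n_i$, and number the wires as follows.

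- Wire $0$ is the constant $1$.
- Wires $1,\dots,d$ are the bits of $x_1,\dots,x_m$ in turn, each least significant first.
- Wire $d+1+j$ is the output of gate $j$.

If gate $j$ reads wires $v$ and $v'$, put $a(j,\vec n)=d+j-v$ and $b(j,\vec n)=d+j-v'$. If output $j$ is wire $v$, put $c(j,\vec n)=d+s(\vec n)-v$. For $j$ out of range, let these functions be $0$. All three are polynomially bounded.

With $\vec n=|\vec x|$, consider the following program, in which each counter $j$ runs upwards from $0$.

```
w := 1
for j < n_1  :  w := 2w + x_1[j]
    ...
for j < n_m  :  w := 2w + x_m[j]
for j < s(n) :  w := 2w + NAND( w[a(j,n)], w[b(j,n)] )
z := 0
for j < q(n) :  z := 2z + w[c(j,n)]
```

The first $m+1$ loops append the wire values to $w$ in order: once wires $0,\dots,e$ have been stored, wire $v$ is $w[e-v]$. The last loop copies the outputs, so it ends with $z=f(\vec x)$.

Each loop is an instance of Lemma 7. The inputs $\vec x$ are normal, the counter is $j=|u|$, and the updated variable is safe. The loop bodies are definable by (1) and Lemma 5, since for bits $\beta,\gamma$ we have
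$$2z+\beta=\mathrm{if}(;\beta,2z,2z+1),\qquad \mathrm{NAND}(\beta,\gamma)=\mathrm{if}(;\beta,1,\mathrm{if}(;\gamma,1,0)).$$
Composing the first $m+1$ loops through their safe argument, starting from $1$, defines the final value $W(\vec x;)$ of $w$. The last loop, started from $0$ and with $W(\vec x;)$ in place of $w$, then defines $f(\vec x;)$. ∎

## 5. Remarks

**The uniform case.** If $D\in\mathsf{nuB}$ is regular, run Section 3 with every sub-coderivation declared active. No advice is then needed. So the same argument proves the inclusion $\mathsf{CB}\subseteq\mathrm{FP}$ of [CD26].

**An example in [CD23].** A reader testing (R) on the coderivation $\mathcal A(r)$, as drawn in the arXiv version of [CD23], will find two recursive calls. The second lies inside the right premise of a $\mathsf{cut}_N$, so that drawing is not left-leaning as defined there. Sharing the recursive call, as in Lemma 7, gives a left-leaning coderivation for the same function.
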